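# The Behrens–Fisher solution is not conservative for several contrasts

Claude

*Autonomous unpublished manuscript*

**Abstract:** The fiducial interval for one linear combination of normal means with unknown variances was recently proved to be conservative. We show that this property fails for the simultaneous intervals and the analysis of variance test based on the same fiducial distribution. For comparisons of treatments with several controls, the simultaneous coverage can be arbitrarily close to 0 at every nominal level. For $m$ comparisons with one control, the worst ratio of the error rate to the nominal level $\alpha$ is exactly $m$. For the test of equality of three or more means, the worst ratio is unbounded and lies between two powers of $\log(1/\alpha)$. The procedures can be described as tests based on nested regions of multivariate $p$-values, with the regions selected by the sample variances.

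## 1. Introduction

When normal samples have unknown and unequal variances, the Studentized difference of their means is not a pivot. The oldest remedy is that of Behrens [1] and Fisher [7]. Each unknown mean is represented as the sample mean plus a scaled $t$ variable, and intervals are read off the resulting distribution. The same intervals arise from the independence Jeffreys prior and from generalized $p$-values [14]. Their coverage does not follow from their construction. Robinson [11] reported from numerical work that it never falls below the nominal level; see [15] for a recent comparison with other solutions. A proof was given only in 2026, by Taraldsen [13], for any single linear combination of any number of means.

With more than two samples, several contrasts are usually of interest. The construction extends directly: take the largest Studentized contrast and refer it to its fiducial distribution. Simultaneous intervals of this type are proposed in [8, 16]. Taking all contrasts gives the fiducial test for equality of several means [9], which has also been extended to regression [17]. These procedures are supported by simulations and large sample results. Finite-sample bounds for hypotheses of higher dimension, such as those in [10], concern a worst-case critical value instead of the fiducial one. To our knowledge, whether the fiducial procedures keep their level has been open, even for three samples. This paper shows that they do not.

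Our description of the procedures follows Chi [2], who tests with nested regions in the domain of a multivariate $p$-value. Once the regions are indexed by their volume, the index of the first region containing the observation is a uniform $p$-value. The behavior of a procedure near its extreme level is then governed by the points at which the regions concentrate. Fiducial procedures have exactly this form, except that the family of regions is selected by the sample variances. The selection induces a map from observed to true log-variances, and the level is exceeded wherever that map reduces volume.

Section 2 sets up notation and recalls the result for one contrast. Section 3 gives the description by nested regions, upper bounds on the error rate, and two tools for lower bounds. Section 4 deals with pairwise comparisons. It shows that coverage can collapse at any fixed level, and that two comparisons sharing a sample already make the procedure invalid. Section 5 shows that, for almost every linear hypothesis, no constant multiple of the fiducial $p$-value is valid. Section 6 considers other priors and valid alternatives, and states what remains open. Most proofs are in the Appendix.

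## 2. Preliminaries

### 2.1. Notation

There are $K$ independent normal samples, the $i$th of size $\nu_i+1\ge2$ and with mean $\mu_i$. Denote by $X_i$ the sample mean, by $\lambda_i$ its variance, and by $S_i^2$ the usual unbiased estimate of $\lambda_i$. Then

$$X_i=\mu_i+\sqrt{\lambda_i}\,Z_i,\qquad S_i^2=\lambda_iW_i,\qquad T_i:=\frac{X_i-\mu_i}{S_i}=\frac{Z_i}{\sqrt{W_i}},$$

where $Z_i\sim N(0,1)$ and $W_i\sim\chi^2_{\nu_i}/\nu_i$ are all independent. A star marks an independent copy of these variables. The fiducial distribution of $\mu_i$ is that of $X_i-S_iT_i^*$ given the data.

Put $y_i=\log\lambda_i$ and $U_i=\log W_i$, so that $\hat x=y+U$ is the vector of $\log S_i^2$. The law of $(T,U)$ does not depend on $y$. Lebesgue measure is denoted by $\ell$, and the coordinate vectors by $\mathbf e_i$.

Let $\mathcal C$ be a family of nonzero vectors in $\mathbb R^K$, referred to as contrasts. For $x,t\in\mathbb R^K$, define

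$$Q_x(t)=\sup_{c\in\mathcal C}\frac{\left|\sum_i c_ie^{x_i/2}t_i\right|}{\left(\sum_i c_i^2e^{x_i}\right)^{1/2}}.$$

This is a nonzero seminorm in $t$, bounded by the Euclidean norm $|t|$. For fixed $x$, define $r_\alpha(x)$ by

$$P\big(Q_x(T)>r_\alpha(x)\big)=\alpha. \tag{2.1}$$

The intervals

$$c'X\pm r_\alpha(\hat x)\Big(\sum_i c_i^2S_i^2\Big)^{1/2},\qquad c\in\mathcal C, \tag{2.2}$$

have joint fiducial probability $1-\alpha$. The probability that at least one of them misses $c'\mu$ is

$$\mathrm{err}(y)=P\big(Q_{y+U}(T)>r_\alpha(y+U)\big).$$

It is also the size of the corresponding test of "$c'\mu=0$ for all $c\in\mathcal C$". Our object of study is

$$\Lambda(\alpha)=\sup\ \mathrm{err}(y)/\alpha,$$

where the supremum is over all sample sizes and variances. The procedure is conservative if $\Lambda(\alpha)\le1$ for all $\alpha$.

**Proposition 2.1** (Taraldsen [13]). *If $\mathcal C$ consists of one contrast, then $\mathrm{err}(y)\le\alpha$.*

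A short proof is included in Appendix A.1, since part of it is used again in Section 6.2.

### 2.2. An example

Suppose that many treatments are compared with each of two controls, and that the control samples are small. Some treatment mean will be extreme by chance. Its Studentized difference from a control is then large mainly because of the treatment, so it is largest for the control with the smaller sample variance.

The fiducial calculation also singles out that control, but assigns it a fresh $t$ variable. In repeated sampling, the $t$ statistic of the control with the smaller sample variance is too large for the $t$ distribution. The effect is akin to the selection paradoxes discussed by Dawid [4], although here all the intervals are reported and the selection occurs inside the maximum. Theorem 4.1 makes the example precise.

## 3. Error rates of data-dependent nested regions

### 3.1. General description

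Let $\xi_i$ be the upper-tail $p$-value of $T_i$. Then $\xi=(\xi_1,\dots,\xi_K)'$ is uniform on $[0,1]^K$, and $T=t(\xi)$ for a known function $t$. For fixed $x$, the regions

$$D_\alpha(x)=\{\xi: Q_x(t(\xi))\ge r_\alpha(x)\}$$

are nested, with $\ell(D_\alpha(x))=\alpha$. In the terminology of [2], they are the regularization of the upper level sets of $Q_x$.

**Description** The fiducial $p$-value is

$$p=\inf\{\alpha:\xi\in D_\alpha(\hat x)\}=P\big(Q_{\hat x}(T^*)\ge Q_{\hat x}(T)\mid\text{data}\big),$$

and (2.2) makes an error if and only if $p<\alpha$. □

If $\hat x$ were independent of $\xi$, then $p$ would be uniform. The next result limits the damage the dependence can do. Its second part compares $D_\alpha(x)$ with the product regions of [2, Example 3.1(b)].

**Proposition 3.1.** *1) If $\mathcal C$ has $N$ elements, then $\mathrm{err}(y)\le N\alpha$. 2) For any $\mathcal C$ and $\alpha\le2^{1-K}$,*

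$$\mathrm{err}(y)\le h_K(2^{K-1}\alpha),\qquad h_K(u)=u\sum_{j=0}^{K-1}\frac{(\log(1/u))^j}{j!}.$$

### 3.2. An averaging identity

In the rest of this section, $Q_x$ may be any family of nonzero seminorms with $Q_x(t)\le|t|$, depending continuously on $x\in\mathbb R^d$ for some $d\le K$. A vector in $\mathbb R^K$ that is added to $x$ or $y$ is truncated to its first $d$ coordinates. Denote by $\mathcal R_x$ the event $\{Q_x(T)>r_\alpha(x)\}$.

**Proposition 3.2.** *For every Borel set $B\subset\mathbb R^d$,*

$$\int_B\mathrm{err}(y)\,dy=\alpha\int_{\mathbb R^d}P(x-U\in B\mid\mathcal R_x)\,dx. \tag{3.1}$$

*Proof.* By Tonelli's theorem and the substitution $x=y+U$, the left hand side is $\int P(x-U\in B,\ \mathcal R_x)\,dx$. By (2.1), $P(\mathcal R_x)=\alpha$. □

Thus, if $x-U$ tends to fall in $B$ given $\mathcal R_x$ for all $x$ in a set of larger volume than $B$, then the level is exceeded somewhere in $B$. Recovering sampling probabilities by averaging posterior ones is familiar from the theory of matching priors [3].

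### 3.3. Regions at small levels

Fix positive integers $\kappa_1,\dots,\kappa_K$ and $\rho>0$. For small $\alpha$, take

$$n=\lfloor\rho^{-1}\log(1/\alpha)\rfloor,\qquad \nu_i=n\kappa_i,\qquad\delta_n=\sqrt{(\log n)/n}. \tag{3.2}$$

Define

$$b_i(\tau)=\log(1+\tau_i^2/\kappa_i),\qquad I(\tau)=\tfrac12\sum_i\kappa_ib_i(\tau),\qquad\Phi(x)=\max_{I(\tau)\le\rho}Q_x(\tau).$$

Let $M(x)$ be the set of points attaining the maximum. Since $I$ increases strictly along rays, $I=\rho$ on $M(x)$. The next lemma is a quantitative form of the conditioning principle of large deviations [5].

**Lemma 3.1.** *There is a constant $L$ such that, given $\mathcal R_x$, the vector $\tau=T/\sqrt n$ satisfies*

$$I(\tau)\le\rho+L\delta_n^2,\qquad Q_x(\tau)\ge\Phi(x)-L\delta_n^2,\qquad|U+b(\tau)|\le L\delta_n \tag{3.3}$$

*with probability tending to 1 as $\alpha\downarrow0$, uniformly in $x$.*

By compactness, for fixed $x$ the conditional law of $x-U$ concentrates on $x+b(M(x))$. This is the map from observed to true log-variances mentioned in the Introduction.

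## 4. Pairwise comparisons

### 4.1. Treatments and controls at a fixed level

Suppose there are $m$ treatments and $k$ controls, and $\mathcal C$ consists of the $mk$ differences between a treatment and a control. Denote by $t_{\nu,\alpha}$ the two-sided critical value of the $t$ distribution with $\nu$ degrees of freedom.

**Theorem 4.1.** *Fix $\alpha\in(0,1)$, $k\ge1$ and $\nu\ge1$. Let all $\lambda_i=1$, let each control have $\nu$ degrees of freedom, and let each treatment have $\nu^{(m)}$, where $\nu^{(m)}/(\log m)^2\to\infty$. Then, as $m\to\infty$,*

$$\mathrm{err}\to P\Big(|Z|>t_{\nu,\alpha}\min_{j\le k}\sqrt{\tilde W_j}\Big), \tag{4.1}$$

*where $Z\sim N(0,1)$ and $\tilde W_j\sim\chi^2_\nu/\nu$ are independent. The limit exceeds $\alpha$ for every $k\ge2$, and tends to 1 as $k\to\infty$.*

**Example 4.1.** For controls of size 3, $\tilde W_j$ is exponential, so $\min_j\tilde W_j$ has the law of $\tilde W_1/k$. The distribution function of $|T|$ with 2 degrees of freedom is $t/\sqrt{2+t^2}$. Hence (4.1) equals

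$$1-\frac{1-\alpha}{\sqrt{(1-\alpha)^2+k\alpha(2-\alpha)}}.$$

Table 1 gives some values. They are limits as $m\to\infty$, and the convergence may be slow. □

TABLE 1. *Limiting error rate of the intervals (2.2) with $k$ controls of size 3.*

| $k$ | 1 | 2 | 5 | 10 | 100 |
|---|---|---|---|---|---|
| $\alpha=.05$ | .050 | .093 | .194 | .307 | .709 |
| $\alpha=.01$ | .010 | .020 | .047 | .088 | .426 |

### 4.2. A fixed family of comparisons

Now let $\mathcal C$ be any fixed family of $N$ differences $\mathbf e_i-\mathbf e_j$. Denote by $\Delta$ the largest number of them that involve the same sample.

**Theorem 4.2.** *For any such family,*

$$\Delta\le\liminf_{\alpha\downarrow0}\Lambda(\alpha)\le\sup_\alpha\Lambda(\alpha)\le N.$$

*In particular, for $m$ comparisons with one control, $\sup_\alpha\Lambda(\alpha)=\lim_{\alpha\downarrow0}\Lambda(\alpha)=m$. For all pairwise comparisons of $K$ means, $\liminf_{\alpha\downarrow0}\Lambda(\alpha)\ge K-1$.*

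The worst ratio $m$ is the one allowed by making no multiplicity adjustment at all. The reason is as follows. Let the control have fewer degrees of freedom than the treatments. An error on the $j$th comparison tends to come with a small $S_j$. This shifts weight to the control and makes the $j$th comparison the one with the heaviest fiducial tail. The joint critical value then reduces essentially to the unadjusted one for that comparison, whichever $j$ it is.

## 5. Linear hypotheses

Let $\mathcal C$ consist of the nonzero vectors of a subspace $E$. Then $Q_x(t)=|P_xt|$, where $P_x$ is the orthogonal projection onto $\{(c_ie^{x_i/2})_i:c\in E\}$, and $Q_{\hat x}(T)^2$ is the Wald statistic. For $E=\{c:\sum c_i=0\}$ and equal means,

$$Q_{\hat x}(T)^2=\min_{\mu_0}\sum_i(X_i-\mu_0)^2/S_i^2,$$

which gives the fiducial test for equality of $K$ means.

**Theorem 5.1.** *Suppose $E$ has no basis of vectors with pairwise disjoint supports. Then there are constants $0<\gamma<C$ such that, for all small $\alpha$,*

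$$\gamma\left[\frac{\log(1/\alpha)}{\log\log(1/\alpha)}\right]^{1/3}\le\Lambda(\alpha)\le C\,[\log(1/\alpha)]^{K-1}.$$

*In particular, the fiducial test for equality of $K$ means is conservative if and only if $K=2$. For $K\ge3$, no constant multiple of its $p$-value is valid.*

For Theorem 4.2, it is enough that $x\mapsto x+b(M(x))$ covers some set $\Delta$ times. For Theorem 5.1, the map has to be singular. The next lemma provides a singular point, in a model to which every $E$ in the theorem can be reduced.

**Lemma 5.1.** *Let $K\ge3$ and $\kappa=(2,5,5,10,\dots,10)$. For $x\in\mathbb R^3$, let*

$$Q_x(\tau)^2=|\tau|^2-(w(x)'\tau)^2, \tag{5.1}$$

*where $w(x)$ is the unit vector in the direction $(e^{-x_1/2},e^{-x_2/2},e^{-x_3/2},0,\dots,0)'$. There are $\rho>0$, $\gamma>0$ and $x^\circ$ with $x_2^\circ=x_3^\circ$ such that, on a neighborhood of $x^\circ$:*

1. *$M(x)=\{\pm\tau(x)\}$, with $\tau(x)$ real analytic;*
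2. *$\Phi(x)-Q_x(\tau)\ge\gamma\,\mathrm{dist}(\tau,M(x))^2$ whenever $I(\tau)=\rho$;*
3. *the map $G(x)=x+b(\tau(x))$ commutes with the exchange of coordinates 2 and 3, and $G'(x^\circ)(0,1,-1)'=0$.*

The point lies just short of a bifurcation, beyond which the most likely error no longer treats samples 2 and 3 symmetrically. There, a small imbalance between $S_2$ and $S_3$ is offset to first order by the response of $T_2$ and $T_3$.

## 6. Discussion

### 6.1. Other priors

The fiducial distribution is the posterior under a flat prior on $(\mu,y)$. The failure is not a defect of this particular prior. Consider a prior that is flat in $\mu$ and has density $\pi(y)$, where $\log\pi$ is Lipschitz with a constant not depending on the sample sizes. All products of powers of the variances are of this form. Let $r_\alpha$ be the corresponding posterior quantile, for sample sizes that make the posterior proper.

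**Proposition 6.1.** *For any such prior, the lower bound in Theorem 4.2 holds, and so does the lower bound in Theorem 5.1 for the equality of three means.*

### 6.2. Valid procedures

Validity can be restored by using regions that do not depend on the data. For any $\mathcal C$, Proposition 3.1 shows that $h_K(\min(1,2^{K-1}p))$ is a valid $p$-value.

For $N$ contrasts, one can instead use the single-contrast intervals, each with fiducial probability $(1-\alpha)^{1/N}$. By the proof of Proposition 2.1, the interval for $c$ covers on an event $\{D_c^2\le k_cg_c(W)\}$ of exactly that probability. Here the $D_c$ are jointly normal, centered and independent of $W$, and $g_c$ is nondecreasing. Given $W$, Šidák's inequality [12] bounds the probability of the intersection from below by the product of the conditional probabilities. These are nondecreasing functions of the independent $W_i$. The expectation of their product is therefore at least the product of their expectations [6], which is $1-\alpha$.

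### 6.3. Remaining questions

Theorems 4.2 and 5.1 concern small $\alpha$, and the proofs give no numerical value for how small. In particular, they do not decide whether the test of equal means, or the intervals for all pairwise differences, keep their level at $\alpha=.05$. The two exponents in Theorem 5.1 do not match. Finally, we do not know whether the procedures are conservative for two or more contrasts on disjoint sets of samples, the one case excluded from both theorems.

## Appendix

### A.1. Theoretical details for Sections 2 and 3

*Proof of Proposition 2.1.* As in [13], the argument uses a weighted geometric mean. Put

$$\omega_i=\frac{c_i^2\lambda_i}{\sum_j c_j^2\lambda_j},\qquad D=\frac{c'(X-\mu)}{(\sum_j c_j^2\lambda_j)^{1/2}},\qquad g(W)=\prod_iW_i^{\omega_i}.$$

Then $D\sim N(0,1)$ is independent of $W$. Given $W$ and $W^*$, the sum $\sum c_iS_iT_i^*$ is centered normal with variance $\sum c_i^2\lambda_iW_i/W_i^*$. By the inequality of arithmetic and geometric means,

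$$p=P\Big(D^{*2}\sum_i\omega_i\frac{W_i}{W_i^*}\ge D^2\,\Big|\,\text{data}\Big)\ge P\Big(\frac{D^{*2}}{g(W^*)}\ge\frac{D^2}{g(W)}\,\Big|\,\text{data}\Big).$$

The right hand side is uniform on $(0,1)$. □

*Proof of Proposition 3.1.* 1) The value $r_\alpha(x)$ is at least the critical value for each single contrast. Apply Proposition 2.1 and the union bound.

2) By compactness, there is a unit vector $a$, depending on the data, such that $Q_{\hat x}(T)=|a'T|$ and $Q_{\hat x}(t)\ge|a't|$ for all $t$. Choose signs $\epsilon_i$ with $\epsilon_ia_i\ge0$. If $\epsilon_iT_i^*\ge|T_i|$ for all $i$, or $-\epsilon_iT_i^*\ge|T_i|$ for all $i$, then $|a'T^*|\ge|a'T|$. Hence $p\ge2^{1-K}\prod\tilde\xi_i$, where $\tilde\xi_i$ is the two-sided $p$-value of $T_i$. The $\tilde\xi_i$ are i.i.d. uniform, and $h_K$ is the distribution function of their product. □

*Proof of Lemma 3.1.* By (3.2), $e^{-(n+1)\rho}<\alpha\le e^{-n\rho}$. The density of $\tau$ is

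$$C_n\,n^{K/2}e^{-nI(\tau)}\prod_i(1+\tau_i^2/\kappa_i)^{-1/2},$$

with $C_n$ bounded away from 0 and $\infty$. Since $e^{-2I}$ is integrable,

$$P\big(I(\tau)>\rho+L\delta_n^2\big)=O\big(n^{K/2}e^{-(n-2)(\rho+L\delta_n^2)}\big)=O(n^{K/2-L}\alpha).$$

For $L>K/2$, this gives the first inequality in (3.3).

On a neighborhood of the compact surface $\{I=\rho\}$, $\tau'\nabla I(\tau)$ is bounded below by some $\gamma>0$. Take $\tau^\circ\in M(x)$ and $L_1>K/\gamma$. On the ball of radius $1/n$ around $(1-L_1\delta_n^2)\tau^\circ$,

$$I\le\rho-\gamma L_1\delta_n^2+O(1/n),\qquad Q_x\ge(1-L_1\delta_n^2)\Phi(x)-1/n.$$

The probability of the ball is at least a constant times $n^{\gamma L_1-K/2}e^{-n\rho}$, which exceeds $\alpha$ for large $n$. Thus $r_\alpha(x)/\sqrt n\ge\Phi(x)-L\delta_n^2$ for a suitable $L$, giving the second inequality. None of the constants depends on $x$.

Finally, the variables $R_i=Z_i^2+\nu_iW_i\sim\chi^2_{\nu_i+1}$ are independent of $T$, and

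$$U_i=\log(R_i/\nu_i)-b_i(\tau). \tag{A.1}$$

The first term on the right is $O_P(n^{-1/2})$, and its law is unaffected by conditioning on $\mathcal R_x$. This gives the third inequality. □

### A.2. Theoretical details for Section 4

*Proof of Theorem 4.1.* Mark the variables of the controls with a tilde, and use the same ones for all $m$. Then

$$Q_{\hat x}(T)=\max_{i,j}\frac{|Z_i-\tilde Z_j|}{\sqrt{W_i+\tilde W_j}},\qquad Q_{\hat x}(T^*)=\max_{i,j}\frac{\big|\sqrt{W_i/W_i^*}\,Z_i^*-\sqrt{\tilde W_j}\,\tilde T_j^*\big|}{\sqrt{W_i+\tilde W_j}}.$$

Let $z_m=\sqrt{2\log m}$. Both $\max_iZ_i-z_m$ and $\min_iZ_i+z_m$ tend to 0 in probability. By the exponential bound for $\chi^2$ variables and the union bound,

$$\max_i|W_i-1|=O_P\Big(\sqrt{(\log m)/\nu^{(m)}}\Big)=o_P(1/z_m).$$

The same statements hold for the starred variables. Therefore

$$Q_{\hat x}(T)=\max_j\frac{z_m+\sqrt{\tilde W_j}\,|\tilde T_j|}{\sqrt{1+\tilde W_j}}+o_P(1),$$

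and likewise for $Q_{\hat x}(T^*)$, with $\tilde T_j^*$ in place of $\tilde T_j$.

The $\tilde W_j$ are almost surely distinct and $z_m\to\infty$. With probability tending to 1, both maxima are thus attained at $J=\arg\min_j\tilde W_j$. Since $|\tilde T_J^*|\ne|\tilde T_J|$ almost surely, the events $\{Q_{\hat x}(T^*)\ge Q_{\hat x}(T)\}$ and $\{|\tilde T_J^*|\ge|\tilde T_J|\}$ differ by a set of vanishing probability.

Conditioning on the data, $p$ converges in probability to the two-sided $p$-value of $\tilde T_J=\tilde Z_J/\sqrt{\tilde W_J}$, which has a continuous law. As $\tilde Z_J$ is standard normal and independent of $\tilde W$, (4.1) follows. The last assertion holds because $\min_j\tilde W_j$ is strictly stochastically smaller than $\tilde W_1$ for $k\ge2$, and tends to 0 as $k\to\infty$. □

*Proof of Theorem 4.2.* The upper bound is Proposition 3.1. For the lower bound, suppose sample 1 is compared with the samples in a set $\mathcal J$ of size $\Delta$. Take $\kappa_1=1$ and $\kappa_i=2$ for $i>1$. We first determine $M(x)$ for $|x|_\infty\le2\rho$ and small $\rho$. All error terms are uniform in such $x$.

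For a unit vector $a$, let $\Phi_a=\max\{a'\tau:I(\tau)\le\rho\}$. Since

$$2I(\tau)=|\tau|^2-\sum_i\frac{\tau_i^4}{2\kappa_i}+O(|\tau|^6),\qquad 2I(\tau)\le|\tau|^2,$$

every maximizer has $a'\tau\ge\sqrt{2\rho}$ and $|\tau|^2\le2\rho+O(\rho^2)$. Hence $\tau=\sqrt{2\rho}\,a+O(\rho)$. Bounding $(a'\tau)^2$ above by $|\tau|^2$, and using multiples of $a$ for a lower bound, we get

$$\Phi_a^2=2\rho+2\rho^2\sum_ia_i^4/\kappa_i+o(\rho^2).$$

For a comparison of samples $i$ and $j$, the unit vector in the definition of $Q_x$ has $a_i^2=1/2+O(\rho)$ and $a_j^2=1/2+O(\rho)$. The last sum is then $3/8+O(\rho)$ if sample 1 is involved, and $1/4+O(\rho)$ otherwise. So only the comparisons with sample 1 contribute to $M(x)$.

For $j\in\mathcal J$, put $\beta_j=e^{x_1}/(e^{x_1}+e^{x_j})$. The maximum for this comparison is $\varphi(\beta_j)$, where

$$\varphi(\beta)=\max_{I(\tau)\le\rho}\big(\sqrt\beta\,\tau_1+\sqrt{1-\beta}\,\tau_j\big)$$

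does not depend on $j$. At any maximizer,

$$b(\tau)=\rho(\mathbf e_1+\mathbf e_j/2)+o(\rho), \tag{A.2}$$

so $b_1>b_j$. Since $\partial_iI=\tau_ie^{-b_i}$, the Lagrange condition is

$$\tau_1e^{-b_1}/\sqrt\beta=\tau_je^{-b_j}/\sqrt{1-\beta}.$$

Thus $\tau_1/\sqrt\beta>\tau_j/\sqrt{1-\beta}$, which says that the objective has positive derivative in $\beta$ at the maximizer. As $\varphi$ is continuous, it is strictly increasing on the range of $\beta$ in question. Consequently, if $x_j<x_l$ for all other $l\in\mathcal J$, then (A.2) holds throughout $M(x)$.

Given $\epsilon\in(0,1)$, let

$$B=\{y:|y|_\infty<\rho/5\},\qquad A_j=\{x:|x+\rho(\mathbf e_1+\mathbf e_j/2)|_\infty\le(1-\epsilon)\rho/5\},\quad j\in\mathcal J.$$

On $A_j$ we have $|x|_\infty\le2\rho$ and $x_j<-\rho/5\le x_l$ for all other $l\in\mathcal J$. So the $A_j$ are disjoint and, for $\rho$ small enough, $x+b(M(x))\subset B$ on each of them.

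Fix such a $\rho$. By Lemma 3.1, $P(x-U\in B\mid\mathcal R_x)\to1$ on $\bigcup A_j$. By (3.1) and Fatou's lemma,

$$\liminf_{\alpha\downarrow0}\Lambda(\alpha)\ge\sum_{j\in\mathcal J}\ell(A_j)/\ell(B)=\Delta(1-\epsilon)^K.$$

Let $\epsilon\downarrow0$. □

### A.3. Theoretical details for Section 5

*Proof of Lemma 5.1.* Write $v_i=e^{-b_i(\tau)}$. Then $\nabla I=(v_i\tau_i)_i$ and $\nabla^2I=\mathrm{diag}(v_i(2v_i-1))$.

i) *A stationary point.* For small $\eta>0$, put $\theta=1/(1-3\eta)$ and

$$\tau_1^\circ=\sqrt{\frac{10\eta}{1-5\eta}},\qquad\tau_2^\circ=\tau_3^\circ=-\sqrt{\frac{5\eta}{1-\eta}},\qquad\tau_j^\circ=0\quad(j>3).$$

Let $\rho=I(\tau^\circ)$ and $x_i^\circ=-2\log|\tau_i^\circ|$ for $i\le3$. Then $w^\circ:=w(x^\circ)$ has coordinates $|\tau_i^\circ|/|\tau^\circ|$. Denote by $P^\circ$ the projection orthogonal to $w^\circ$.

At $\tau^\circ$ we have $v_1=1-5\eta$ and $v_2=v_3=1-\eta$, so that

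$$1-\theta v_1=2\eta\theta,\qquad1-\theta v_2=-2\eta\theta,\qquad v_1(\tau_1^\circ)^2=10\eta=2v_2(\tau_2^\circ)^2.$$

Hence $\tau^\circ-\theta\nabla I(\tau^\circ)$ is parallel to $w^\circ$, while $\nabla I(\tau^\circ)$ is orthogonal to it. That is,

$$P^\circ\tau^\circ=\theta\nabla I(\tau^\circ). \tag{A.3}$$

So $\tau^\circ$ is a stationary point of $Q_{x^\circ}^2/2$ on $\{I=\rho\}$, with multiplier $\theta$.

ii) *Nondegeneracy.* Let $q=Q_{x^\circ}(\tau^\circ)$, $a^\circ=P^\circ\tau^\circ/q$ and $f=(\mathbf e_2-\mathbf e_3)/\sqrt2$. The vectors $a^\circ$, $w^\circ$, $f$ and $\mathbf e_j$, $j>3$, form an orthonormal basis. By (A.3), all but the first span the tangent space of $\{I=\rho\}$ at $\tau^\circ$.

These tangent vectors are mutually orthogonal for the Hessian $H=P^\circ-\theta\nabla^2I(\tau^\circ)$ of the Lagrangian. Moreover, $w^{\circ\prime}Hw^\circ<0$, $\mathbf e_j'H\mathbf e_j=1-\theta<0$, and

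$$f'Hf=1-\theta(1-\eta)(1-2\eta)=-2\eta^2\theta<0.$$

So $\tau^\circ$ is a nondegenerate local maximizer.

iii) *Global optimality.* We show that, for small $\eta$, $\pm\tau^\circ$ are the only minimizers of $I$ on $\{Q_{x^\circ}=q\}$. Since $I$ increases strictly along rays, this gives $M(x^\circ)=\{\pm\tau^\circ\}$.

By (A.3), $\varepsilon:=q^2=20\eta\theta$. As $\eta\to0$,

$$a^\circ\to(1/\sqrt2,-1/2,-1/2,0,\dots,0)',\qquad w^\circ\to(1/\sqrt2,1/2,1/2,0,\dots,0)',$$

both being analytic in $\eta$ at 0, and $\tau^\circ/q-a^\circ\to0$. Any point with $Q_{x^\circ}=q$ can be written as $q\omega$, where

$$\omega=za^\circ+uw^\circ+df+\zeta,\qquad z^2+d^2+|\zeta|^2=1,$$

and $\zeta$ is supported on the coordinates $j>3$. Then

$$\frac{2I(q\omega)}\varepsilon=1+u^2-\frac\varepsilon2\,\Psi(\omega,\varepsilon), \tag{A.4}$$

where $\Psi$ is analytic for bounded $\omega$ and $\varepsilon$ near 0, and $\Psi(\omega,0)=\sum\omega_i^4/\kappa_i$. At $\eta=0$ and $u=0$, we have $\omega_1=z/\sqrt2$ and $\omega_{2},\omega_3=-z/2\pm d/\sqrt2$. This gives

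$$\Psi=\frac3{20}(1-|\zeta|^2)^2-\frac{d^4}{20}+\frac1{10}\sum_j\zeta_j^4. \tag{A.5}$$

The expression is at most $3/20$, with equality only if $d=0$ and $\zeta=0$.

A minimizer satisfies $I(q\omega)\le I(qa^\circ)\le\varepsilon/2$, so $\omega$ stays bounded as $\eta\to0$. By (A.4),

$$0\le u^2\le\frac\varepsilon2\big[\Psi(\omega,\varepsilon)-\Psi(a^\circ,\varepsilon)\big].$$

Thus $u\to0$ and, by (A.5), $(d,\zeta)\to0$. After a change of sign, we may take $z>0$.

Near the origin, substitute $z=(1-d^2-|\zeta|^2)^{1/2}$. Since $\kappa_2=\kappa_3$, $\Psi$ is even in $d$, and is therefore an analytic function of $(u,s,\zeta,\eta)$, where $s=d^2$. By (A.5), its Hessian in $(s,\zeta)$ at the origin is $-\mathrm{diag}(1/10,3/5,\dots,3/5)$.

So on a fixed small ball in $(u,s,\zeta)$, the Hessian of (A.4) has $u$-entry $2+O(\varepsilon)$, cross terms with $u$ of order $O(\varepsilon)$, and $(s,\zeta)$-block bounded below by a positive multiple of $\varepsilon$. For small $\eta$ it is positive definite. Thus (A.4) is strictly convex on the part of the ball where $s\ge0$. This set contains the coordinates of $\tau^\circ$ and of all minimizers.

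At $\tau^\circ$ we have $s=0$, and the derivatives of $I$ in $u$ and $\zeta$ vanish by (A.3). Also by (A.3),

$$2\frac{\partial I}{\partial s}=q^2f'\nabla^2I\,f-q\,a^{\circ\prime}\nabla I=q^2\big[(1-\eta)(1-2\eta)-1/\theta\big]=2\eta^2q^2>0.$$

By strict convexity, $\tau^\circ$ is the unique minimizer up to sign.

iv) *Perturbation in $x$.* Fix a small $\eta$. By ii) and iii), $Q_{x^\circ}^2$ has a nondegenerate maximum on the compact analytic surface $\{I=\rho\}$, unique up to sign. The implicit function theorem and compactness give statements 1 and 2, with $\tau(x^\circ)=\tau^\circ$ and an analytic multiplier $\theta(x)$. By uniqueness, $\tau(x)$ commutes with the exchange of coordinates 2 and 3, and hence so does $G$.

The Lagrange condition states that $\tau-\theta\nabla I$ is parallel to $w(x)$. Thus, for a nonzero scalar function $\psi(x)$,

$$\tau_i(1-\theta v_i)=\psi\,e^{-x_i/2},\qquad i=1,2,3. \tag{A.6}$$

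Let a dot denote the derivative at $x^\circ$ in the direction $(0,1,-1)$. By symmetry, $\dot\theta=\dot\psi=\dot b_1=0$ and $\dot b_3=-\dot b_2$. Take the logarithmic derivative of (A.6) for $i=2$, using $\tau_2^2=\kappa_2(e^{b_2}-1)$ and $v_2=e^{-b_2}$. This gives

$$\left[\frac1{2(1-v_2)}+\frac{\theta v_2}{1-\theta v_2}\right]\dot b_2=-\frac12.$$

The bracket equals $1/(2\eta)-(1-\eta)/(2\eta)=1/2$. Hence $\dot b_2=-1$ and $\dot b_3=1$, so $\dot G=0$. This proves statement 3. □

*Proof of Theorem 5.1.* The upper bound follows from Proposition 3.1, and the case of two means from Proposition 2.1. It remains to prove the lower bound.

i) *Reduction to (5.1).* Take a basis of $E$ in reduced row echelon form. Its rows do not have disjoint supports, so some non-pivot column has two nonzero entries. Relabel the samples so that this is column 1, and the two rows have their pivots in columns 2 and 3. Denote the two entries by $c_{21}$ and $c_{31}$, and the set of the remaining pivot columns by $F$.

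Fix $\alpha$, the sample sizes and $y_1,y_2,y_3$. Let $y_j\to\infty$ for $j\in F$, and $y_j\to-\infty$ for all non-pivot $j\ne1$. Then $P_{\hat x}$ converges almost surely to the projection onto the span of

$$S_2\mathbf e_2+c_{21}S_1\mathbf e_1,\qquad S_3\mathbf e_3+c_{31}S_1\mathbf e_1,\qquad\mathbf e_j\quad(j\in F).$$

The first two vectors span the orthogonal complement of $(1/S_1,-c_{21}/S_2,-c_{31}/S_3)'$ in $\mathbb R^3$. The signs of $c_{21}$ and $c_{31}$ can be absorbed by the symmetry of $T$, and their magnitudes by a translation of $y$. After dropping the unused coordinates, the limit is the model (5.1).

The quantile $r_\alpha$ is continuous in the projection. By Fatou's lemma, $\Lambda(\alpha)$ is therefore at least $\mathrm{err}(y)/\alpha$ computed in the model (5.1), for any $y\in\mathbb R^3$.

ii) *Volume count.* Take $\kappa$, $\rho$ and $x^\circ$ from Lemma 5.1, and the sample sizes from (3.2). Let $x$ be near $x^\circ$, and suppose (3.3) holds. Write $\tau=\sigma\bar\tau$ with $\sigma>0$ and $I(\bar\tau)=\rho$.

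The first two inequalities in (3.3) give $\sigma=1+O(\delta_n^2)$ and $Q_x(\bar\tau)\ge\Phi(x)-O(\delta_n^2)$. By statement 2 of Lemma 5.1, $\mathrm{dist}(\tau,M(x))=O(\delta_n)$. The third inequality then gives

$$x-U=G(x)+O(\delta_n). \tag{A.7}$$

Use the coordinates $x_+=(x_1,(x_2+x_3)/2)$ and $x_-=(x_2-x_3)/2$, and split $G$ into $G_+$ and $G_-$ in the same way. By statement 3, $G_+$ is even in $x_-$, $G_-$ is odd in $x_-$, and $\partial G_-/\partial x_-=0$ at $x^\circ$. By Taylor's expansion,

$$G_+(x)-G_+(x^\circ)=O\big(|x_+-x_+^\circ|+x_-^2\big),\qquad G_-(x)=x_-\cdot O\big(|x_+-x_+^\circ|+x_-^2\big).$$

Let $h=\delta_n^{1/3}$. For a large constant $C$, put

$$A=\{x:|x_+-x_+^\circ|_\infty\le h^2,\ |x_-|\le h\},$$
$$B=\{y:|y_+-G_+(x^\circ)|_\infty\le Ch^2,\ |y_-|\le Ch^3\}.$$

By Lemma 3.1 and (A.7), $P(x-U\in B\mid\mathcal R_x)\ge1/2$ for all $x\in A$, once $\alpha$ is small. Then (3.1) yields

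$$\sup_{y\in B}\frac{\mathrm{err}(y)}\alpha\ge\frac{\ell(A)}{2\ell(B)}=\frac1{2C^3h^2}=\frac1{2C^3}\left(\frac n{\log n}\right)^{1/3}.$$

Since $n\sim\rho^{-1}\log(1/\alpha)$, the proof is complete. □

### A.4. Theoretical details for Section 6

*Proof of Proposition 6.1.* Given $\hat x=x$, the posterior law $\Pi_x$ of $(T,U)$ is its sampling law weighted by $\pi(x-U)/\bar\pi(x)$, where $\bar\pi(x)$ is the expectation of $\pi(x-U)$. If $C$ is the Lipschitz constant, then

$$e^{-C|U|}\le\pi(x-U)/\pi(x)\le e^{C|U|}.$$

So under (3.2), $\bar\pi(x)/\pi(x)\to1$ uniformly in $x$. The proof of (3.1) now gives

$$\int_B\mathrm{err}(y)\,\pi(y)\,dy=\alpha\int\bar\pi(x)\,\Pi_x(x-U\in B\mid\mathcal R_x)\,dx. \tag{A.8}$$

Lemma 3.1 remains true under $\Pi_x$. To see this, write (A.1) as $U=V-b(\tau)$. The vector $V$ is independent of $\tau$ in the sampling law, and the expectations of $e^{\pm2C|V|}$ tend to 1. Also, $|b(\tau)|\le2I(\tau)$.

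The weighting therefore changes the density of $\tau$ by a factor between constant multiples of $e^{-2CI(\tau)}$ and $e^{2CI(\tau)}$. This affects only the constants in the first two estimates. Given $\tau$, the density of $V$ is multiplied by at most a constant times $e^{C|V|}$, so $V$ is still $O_P(n^{-1/2})$.

With (A.8) in place of (3.1), each lower bound is multiplied by the ratio of the infimum of $\bar\pi$ on $\bigcup A_j$, or on $A$, to the supremum of $\pi$ on $B$. In Theorem 4.2 this ratio is asymptotically at least $1-O(\rho)$, and $\rho$ can be taken arbitrarily small. In Theorem 5.1 it is bounded away from 0. For the equality of three means, $Q_x$ is already of the form (5.1), so no reduction is needed. □

## References

[1] Behrens, W. U. (1929). Ein Beitrag zur Fehlerberechnung bei wenigen Beobachtungen. *Landw. Jahrb.* **68**, 807–837.

[2] Chi, Z. (2008). False discovery rate control with multivariate $p$-values. *Electron. J. Stat.* **2**, 368–411.

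[3] Datta, G. S. and Mukerjee, R. (2004). *Probability Matching Priors: Higher Order Asymptotics*. Springer, New York.

[4] Dawid, A. P. (1994). Selection paradoxes of Bayesian inference. In *Multivariate Analysis and Its Applications*, IMS Lecture Notes Monogr. Ser. **24**, 211–220.

[5] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[6] Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. *Ann. Math. Statist.* **38**, 1466–1474.

[7] Fisher, R. A. (1935). The fiducial argument in statistical inference. *Ann. Eugenics* **6**, 391–398.

[8] Hannig, J., Abdel-Karim, A. and Iyer, H. (2006). Simultaneous fiducial generalized confidence intervals for ratios of means of lognormal distributions. *Austrian J. Statist.* **35**, 261–269.

[9] Li, X., Wang, J. and Liang, H. (2011). Comparison of several means: a fiducial based approach. *Comput. Statist. Data Anal.* **55**, 1993–2002.

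[10] Qiu, Y. and Zhang, L. (2018). Finite-sample bounds for the multivariate Behrens–Fisher distribution with proportional covariances. arXiv:1712.10099.

[11] Robinson, G. K. (1976). Properties of Student's $t$ and of the Behrens–Fisher solution to the two means problem. *Ann. Statist.* **4**, 963–971.

[12] Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62**, 626–633.

[13] Taraldsen, G. (2026). Validity of the Behrens–Fisher solution. arXiv:2611.06987.

[14] Tsui, K.-W. and Weerahandi, S. (1989). Generalized $p$-values in significance testing of hypotheses in the presence of nuisance parameters. *J. Amer. Statist. Assoc.* **84**, 602–607.

[15] Wang, X. and Liu, C. (2026). Revisiting the Behrens–Fisher problem: validity-first optimality. arXiv:2606.07847.

[16] Xiong, S. and Mu, W. (2009). Simultaneous confidence intervals for one-way layout based on generalized pivotal quantities. *J. Stat. Comput. Simul.* **79**, 1235–1244.

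[17] Xu, J. and Li, X. (2018). A fiducial $p$-value approach for comparing heteroscedastic regression models. *Comm. Statist. Simulation Comput.* **47**, 420–431.
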